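# The Monge problem on contact sub-Lorentzian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borza, Klingenberg and Wood proved a Brenier theorem on the three-dimensional sub-Lorentzian Heisenberg group, for the cost $\tau^p/p$ with $0<p<1$, assuming that every source point is timelike related to every target point. We prove that optimal maps exist on every globally hyperbolic contact sub-Lorentzian manifold, for every $p\le 1$, with no compactness or timelike separation of the supports. This includes Monge's exponent $p=1$ and transport along branching null geodesics. For $p<1$, the timelike part of an optimal plan is unique and is given by Brenier's formula. We also prove that the time separation is locally semiconvex where it is positive, on every globally hyperbolic sub-Lorentzian manifold without abnormal maximisers of positive length.

## 1. Introduction

### Setting

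A *sub-Lorentzian manifold* is a smooth $n$-manifold $M$ with a subbundle $D\subset TM$ of rank at least two, a smooth metric $g$ of signature $(-,+,\dots,+)$ on $D$, and a section $X_0$ of $D$ with $g(X_0,X_0)=-1$. A Lipschitz curve is *causal* if, almost everywhere, $\dot\gamma\in D$, $g(\dot\gamma,\dot\gamma)\le0$ and $g(\dot\gamma,X_0)\le0$. Its length is $\int\sqrt{-g(\dot\gamma,\dot\gamma)}$.

Write $x\le y$ if a causal curve runs from $x$ to $y$, and $x<y$ if also $x\ne y$. For $x\le y$, the time separation $\tau(x,y)$ is the supremum of the lengths of these curves. Put
$$I=\{(x,y):x\le y,\ \tau(x,y)>0\},\qquad J^-(B)=\{x: x\le y\text{ for some }y\in B\},$$
and define $J^+(B)$ symmetrically.

We call $M$ *globally hyperbolic* if, for each compact $K$, the causal curves with both endpoints in $K$ stay in a common compact set and have uniformly bounded length in an auxiliary Riemannian metric. Every Heisenberg group $\mathbb H^d$, with any left-invariant Lorentzian metric on its contact distribution, is an example. Indeed, for left-invariant $X_0$, the integral $-\int g(\dot\gamma,X_0)$ is the increment of a linear coordinate, and it controls the sub-Riemannian length of $\gamma$.

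For $\xi\in T^*M$, let $\xi^\sharp\in D$ be the $g$-dual of $\xi|_D$, and put $H(\xi)=\frac12g(\xi^\sharp,\xi^\sharp)$. Where they are defined, set
$$|\xi|_*=\sqrt{-2H(\xi)},\qquad \exp_x(\xi)=\operatorname{pr}(e^{\vec H}\xi),$$
where $\operatorname{pr}:T^*M\to M$ is the projection. Fix a smooth positive measure $m$. Absolute continuity always refers to $m$.

For $p\le1$, let $c_p=\tau^p/p$, with $c_0=\log\tau$. Set $c_p(x,y)=-\infty$ if $x\not\le y$, or if $p\le0$ and $\tau(x,y)=0$. A coupling (or plan) $\pi$ of $\mu$ and $\nu$ is *causal* if $x\le y$ holds $\pi$-a.e. It is *optimal* if it maximises $\int c_p\,d\pi$, non-causal plans having cost $-\infty$. A Borel map $F$ is an *optimal map* if $(\mathrm{id},F)_\#\mu$ is an optimal coupling of $\mu$ and $\nu$.

A pair of probability measures $(\mu,\nu)$ is *$p$-admissible* if:

- **(A1)** $c_p(x,y)\le f_1(x)+f_2(y)$ on $\operatorname{supp}\mu\times\operatorname{supp}\nu$, for some $f_1\in L^1(\mu)$ and $f_2\in L^1(\nu)$;
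- **(A2)** some coupling has cost greater than $-\infty$.

These are the usual conditions for the Kantorovich problem to be well posed. Condition (A1) is automatic for compact supports and for $p<0$. For $p>0$, condition (A2) only says that a causal coupling exists.

### Previous results

The best sub-Lorentzian result known to us is due to Borza, Klingenberg and Wood [BKW]. They take $M=\mathbb H^1$, $0<p<1$, $\mu$ absolutely continuous and $\nu$ compactly supported, and assume a moment condition and
$$\operatorname{supp}\mu\times\operatorname{supp}\nu\subset I.\tag{1.1}$$
They show that the optimal plan is unique and is induced by a map of the form (1.2) below. The map is invertible when both measures are absolutely continuous and compactly supported. The proof uses the explicit description of $\tau$ in [SS]. They leave open the case $p=1$, and the extension to other sub-Lorentzian manifolds, where the regularity of $\tau$ was missing.

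More is known when $D=TM$. McCann [Mc] treated $0<p<1$, including uniqueness among optimal plans concentrated on $I$; see also [Me]. Suhr [Su] and Kell–Suhr [KS] solved the problem for $p=1$ on Lorentz–Finsler manifolds, allowing null transport. The proof in [KS] uses non-branching of geodesics. This fails in $\mathbb H^1$, where null maximisers can turn a corner at an arbitrary time [SS].

The synthetic theorems of Cavalletti–Mondino [CM] for $0<p<1$ and of Akdemir [Ak] for $p=1$ concern timelike transport and assume a timelike measure contraction property. Borza, Rigoni and Zoghlami [BRZ] showed that $\mathbb H^1$ satisfies $\mathsf{TMCP}(K,N)$ for no $K,N$. The $L^1$ theory of Assouline–Manini [AM] explicitly excludes nonholonomic constraints.

### New results

**Theorem A.** *Let $M$ be a globally hyperbolic sub-Lorentzian manifold whose distribution $D$ is contact (or equal to $TM$). Let $p\le1$, and let $(\mu,\nu)$ be $p$-admissible with $\mu$ absolutely continuous.*

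**(a)** *There is an optimal map $F$ from $\mu$ to $\nu$. If $\nu$ is also absolutely continuous, $F$ can be chosen invertible: there is a Borel map $F'$ with $F'\circ F=\mathrm{id}$ $\mu$-a.e. and $F\circ F'=\mathrm{id}$ $\nu$-a.e.*

**(b)** *If $p<1$, there are a Borel set $S$ and a Borel map $F_0:S\to M$ such that every optimal plan satisfies*
$$\pi|_I=\pi|_{S\times M}=(\mathrm{id},F_0)_\#(\mu|_S).$$
*Up to a $\mu$-null set, $S$ is a countable union of Borel sets on each of which*
$$F_0(x)=\exp_x\Big(|d\phi(x)|_*^{\frac{2-p}{p-1}}\,d\phi(x)\Big)\tag{1.2}$$
*for a locally semiconvex function $\phi$. If the supports are compact and satisfy (1.1), a single Kantorovich potential $\phi$ suffices.*

**(c)** *If $p<1$ and some optimal plan is concentrated on $I$, then the optimal plan is unique and is induced by $F_0$. This is always the case for $p\le0$.*

The potential in [BKW] is $-\phi$. Section 6 shows that, already in $\mathbb H^1$, uniqueness can fail for $p=1$, and for $0<p<1$ without the hypothesis of (c).

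The timelike part of the theory holds for more general distributions. Abnormal maximisers are defined in Section 2.

**Theorem B.** *Let $M$ be any globally hyperbolic sub-Lorentzian manifold satisfying*

**(N)** *no maximiser of positive length is abnormal.*

*Then $I$ is open, $\tau$ is locally semiconvex on $I$, and conclusions (b) and (c) of Theorem A hold. Condition (N) holds whenever $D$ is fat.*

Here $D$ is *fat* if the form $(X,Y)\mapsto\xi([X,Y])$ on $D$ is nondegenerate for every nonzero covector $\xi$ annihilating $D$. Contact distributions and $D=TM$ are fat. Semiconvexity is understood in charts.

### Method

The proof of Theorem B adapts the method of Cannarsa–Rifford [CR] and Figalli–Rifford [FR]. The main work is Theorem A(a), which has two ingredients.

1. We show that some optimal plan has a positive amount of mass whose path returns to the source set. For null transport, this rests on a classification of the initial arcs of null maximisers and on a local volume estimate for causal pasts.
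2. We use this return property to make the target a function of the source, one binary digit at a time. This needs neither non-branching nor a decomposition into transport rays.

Return arguments of this type appear in [BC, CH], and secondary variational problems in [AP, CD]. Volume estimates are derived from semiconcavity in [BR]. Lemma 6 uses a separation argument in the style of Strassen [St].

Throughout, $M$ is globally hyperbolic and $G_s$ denotes the local flow of $X_0$.

## 2. Maximisers and the time separation

Embed the Euclidean bundle $D'=X_0^\perp\subset D$ isometrically in a trivial bundle $M\times\mathbb R^k$. Let $X_1,\dots,X_k$ be the orthogonal projections of the standard basis onto $D'$, and put $X_u=X_0+\sum_{i\ge1}u_iX_i$.

A *trajectory* is a pair $(\gamma,u)$ on an interval $[0,T]$, with $u$ measurable, $|u|\le1$ and $\dot\gamma=X_u(\gamma)$. Its *reward* is
$$\mathcal L=\int_0^T\sqrt{1-|u|^2}\,dt.$$
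The reward is at most the length of $\gamma$, with equality if $u(t)\in D'_{\gamma(t)}$. Every causal curve is a reparametrisation of a trajectory of the latter kind. Thus $\tau$ is the supremum of the rewards. A *maximiser* is a trajectory attaining it.

Put $h_i(\lambda)=\lambda(X_i)$ and $h=(h_1,\dots,h_k)$, so that $2H=|h|^2-h_0^2$. A *lift* of a trajectory is a solution over $\gamma$ of the linear equation $\dot\lambda=\vec h_0+\sum u_i\vec h_i$. Equivalently, for every vector field $Y$,
$$\frac d{dt}\lambda(Y)=\lambda([X_{u(t)},Y]).\tag{2.1}$$

Let $\mathcal H_\kappa=h_0+\sqrt{\kappa^2+|h|^2}$. A *multiplier* is a nonzero pair $(\kappa,\lambda)$, with $\kappa\ge0$ constant and $\lambda$ a lift, such that
$$h_0+u\cdot h+\kappa\sqrt{1-|u|^2}=\mathcal H_\kappa(\lambda)=0\quad\text{a.e.}\tag{2.2}$$
Pontryagin's principle with free final time [AS, Ch. 12] says that every maximiser with $T>0$ has a multiplier. The maximiser is *abnormal* if it has one with $\kappa=0$.

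On an interval where $(\kappa,h)\ne0$, condition (2.2) gives
$$u=\frac h{\sqrt{\kappa^2+|h|^2}},\qquad \dot\lambda=\vec{\mathcal H}_\kappa(\lambda)=\frac{\vec H(\lambda)}{\sqrt{\kappa^2+|h|^2}},\qquad \lambda^\sharp=\sqrt{\kappa^2+|h|^2}\,\dot\gamma.\tag{2.3}$$

**Lemma 1.** *A sequence of trajectories with converging endpoints has a subsequence converging to a trajectory, in the following sense. The durations converge and, after rescaling to $[0,1]$, the curves converge uniformly and the controls converge weakly. The reward is upper semicontinuous under this convergence.*

*If the limit is nonconstant, multipliers normalised by $\kappa+\|\lambda(0)\|=1$ have a subsequence converging uniformly to a multiplier of the limit.*

*Proof.* By global hyperbolicity the curves stay in a compact set. Their durations are bounded because $X_u$ never vanishes. The lifts are bounded by Gronwall's inequality. Apply Arzelà–Ascoli and weak compactness in $L^2$. The equations for $\gamma$ and $\lambda$ are affine in $u$, so they pass to the limit.

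Integrals of concave functions of $u$ are weakly upper semicontinuous. This proves the claim about the reward. It also shows that the left side of (2.2) has nonnegative integral in the limit. That side is at most $\mathcal H_\kappa(\lambda)=0$, so it vanishes a.e. ∎

There are no nonconstant closed causal curves, since they could be iterated. Hence $\le$ is a closed partial order. On $\{x\le y\}$, the function $\tau$ is finite, attained and upper semicontinuous. It satisfies $\tau(x,y)\ge\tau(x,z)+\tau(z,y)$ for $x\le z\le y$.

**Lemma 2.** *If $D$ is fat, then (N) holds.*

*Proof.* Let $(0,\lambda)$ be a multiplier. Where $h=0$, also $h_0=0$, so $\lambda$ is a nonzero covector annihilating $D$. At almost every such time, the derivatives of all the $h_i$ vanish. By (2.1), $\lambda([X_u,X_i])=0$ for $i=0,\dots,k$, which contradicts fatness. Therefore $h\ne0$ a.e. By (2.2), $|u|=1$ a.e., and the reward is zero. ∎

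Consider a smooth variation of a trajectory with smooth control. Let $\delta x$ and $\delta y$ be the variations of its endpoints. Every lift $\xi$ satisfies
$$\xi(T)(\delta y)-\xi(0)(\delta x)=\int_0^Th(\xi)\cdot\delta u\,dt+\xi(T)(\dot\gamma(T))\,\delta T,\qquad \frac d{dt}\xi(\dot\gamma)=\dot u\cdot h(\xi).\tag{2.4}$$

For $\kappa\in\{0,1\}$, let $\mathcal E_\kappa$ be the manifold of pairs $e=(\lambda_0,T)$ such that $\mathcal H_\kappa(\lambda_0)=0$, $T>0$, and the integral curve $\lambda_e$ of $\vec{\mathcal H}_\kappa$ from $\lambda_0$ exists on $[0,T]$. For $\kappa=0$ we require it to stay in $\{h\neq0\}$. By (2.3), $e$ determines a trajectory with smooth control $u_e$ and endpoints $x_e,y_e$.

We will use an elementary fact. A continuous function on a ball is semiconvex if, at every point, it is locally touched from below by a smooth function, with a uniform bound on the Hessians.

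**Proposition 3.** *Assume (N). Then $I$ is open and $\tau$ is locally semiconvex on $I$.*

*Suppose $(x,y)\in I$ and a function $\chi$, differentiable at $x$, touches $\tau(\cdot,y)$ from above at $x$. Then $\xi=d\chi(x)$ satisfies $|\xi|_*=1$, and $s\mapsto\exp_x(s\xi)$, $0\le s\le\tau(x,y)$, is a maximising curve from $x$ to $y$, parametrised by length.*

*Proof.* Let $(x_0,y_0)\in I$. By (N), each maximiser between these points comes from some $e_0\in\mathcal E_1$.

The vectors $\delta y$ obtained by varying $(T,u)$ with $\delta x=0$ span $T_{y_0}M$. Otherwise (2.4) gives a nonzero lift $\xi$ with $h(\xi)\equiv0$ and $\xi(\dot\gamma)\equiv0$. Then $(0,\xi)$ is a multiplier, contrary to (N).

Regard controls as functions on $[0,1]$, and choose $n$ smooth variations of $(T,u)$ whose vectors $\delta y$ form a basis. For $e$ near $e_0$, add their linear combination with coefficients $w\in\mathbb R^n$ to $(T,u_e)$, and start from a point $x$ near $x_0$. Since $\max|u_{e_0}|<1$, this gives a trajectory for small $w$.

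By the implicit function theorem, there is a smooth $w(e,x,y)$ for which this trajectory ends at $y$, and $w(e,x_e,y_e)=0$. Its reward $\ell(e,x,y)$ is smooth near $(e_0,x_0,y_0)$. We have $\ell(e,x,y)\le\tau(x,y)$, with equality at $(x_e,y_e)$ whenever $e$ gives a maximiser.

By (2.2)–(2.4), the first variation of the reward at $e$ is $\lambda_e(0)(\delta x)-\lambda_e(T)(\delta y)$. Hence
$$d_x\ell(e,x_e,y_e)=\lambda_e(0).\tag{2.5}$$

The existence of $\ell$ shows that $I$ is open and that $\tau$ is lower semicontinuous, hence continuous, on $I$.

Next, the set of $e\in\mathcal E_1$ giving maximisers with endpoints in a fixed compact subset of $I$ is compact. Indeed, a limit given by Lemma 1 is a maximiser, by continuity of $\tau$. The limit of the normalised multipliers has $\kappa>0$, by (N). Finitely many of the functions $\ell$ therefore provide lower supports for $\tau$ on that compact subset, with uniformly bounded Hessians. This proves semiconvexity.

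For the last assertion, take $(x_0,y_0)=(x,y)$. The function $\chi-\ell(e_0,\cdot,y)$ has a local minimum at $x$, so $\xi=\lambda_{e_0}(0)$ by (2.5). On $\{\mathcal H_1=0\}$ we have $H=-\frac12$, and (2.3) gives the conclusion. ∎

## 3. Null maximisers

In this section $D$ is contact or equal to $TM$. Call $(x,y)$ a *null pair* if $x<y$ and $\tau(x,y)=0$.

A *local deformation* is a smooth map $\Phi:U\times(-\delta,\delta)\to M$, with $U\subset M$ open and $\Phi(x,0)=x$.

Let $R_t(E)$ be the set of endpoints of trajectories of duration $t$ starting in $E$. It is compact when $E$ is compact and $t$ is small. A pair of compact sets $(K,L)$ is *good* if there are $C,t_*>0$ such that
$$m(E)\le C\,m\big(R_t(E)\cap J^-(B)\big)\tag{3.1}$$
for all $0<t<t_*$, all compact $B\subset L$, and all compact $E\subset K\cap J^-(B)$.

**Proposition 4.** *There are countably many local deformations $\Phi_j$, defined over open sets $U_j$, and countably many good pairs $(K_j,L_j)$, such that every null pair $(x,y)$ satisfies one of the following for some $j$:*

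**(i)** *$x\in U_j$, and $x<\Phi_j(x,r)\le y$ for all sufficiently small $r>0$;*

**(ii)** *$x\in K_j$, and $x\le y'\le y$ for some $y'\in L_j$.*

*Proof.* In the contact case, choose a local contact form $\alpha$ and define $\Omega:D\to D$ by
$$g(\Omega X,Y)=\alpha([X,Y]).$$
The operator $\Omega$ is $g$-skew and invertible. The flow $e^{t\Omega}$ preserves the closed future cone, so it fixes a ray in that cone by Brouwer's theorem. A vector $N$ on this ray is an eigenvector with nonzero eigenvalue, and is therefore null.

On the Euclidean space $N^\perp/\mathbb RN$, the operator $\Omega$ is skew. On $D/N^\perp$ it acts by the eigenvalue opposite to that of $N$. Thus $\Omega$ has two simple real eigenvalues $\pm a$, with $a>0$, and all its other eigenvalues are purely imaginary. Its real eigenlines are locally spanned by smooth future null fields $N_\pm$. The unordered pair of eigenlines does not depend on $\alpha$.

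Let $(\gamma,u)$ be a maximiser of a null pair $(x,y)$. Since $|u|=1$ a.e., its multiplier has the form $(0,\lambda)$. There are three cases.

### Case 1: $h(\lambda(0))=0$

This occurs only in the contact case. After rescaling $\lambda$ and possibly replacing $\alpha$ by $-\alpha$, we have $\lambda(0)=\alpha_x$. We show that the initial arc of $\gamma$ belongs to a family depending smoothly on $x$.

For $Y=\Omega^{-1}X_0$ and every $u$,
$$\alpha([X_u,Y])=-g(X_u,X_0)=1.$$
By (2.1), $\lambda(t)(Y)=t+o(t)$. Since $|h_0|=|h|$ and $\lambda$ is Lipschitz,
$$\varepsilon t\le|h(\lambda(t))|\le Ct$$
for small $t$. The constant $\varepsilon>0$ can be chosen locally uniformly in $x$.

Reparametrise by $dt/ds=|h|$. By (2.3), $\lambda$ becomes a nonconstant orbit of $\vec H$, defined for all sufficiently negative $s$. It converges to $\alpha_x$ at rate $O(e^{\varepsilon s})$ as $s\to-\infty$.

The field $\vec H=-h_0\vec h_0+\sum h_i\vec h_i$ vanishes on the annihilator of $D$. By (2.1), its linearisation at $\alpha_x$ acts on the transverse variable $\lambda^\sharp$ by $\Omega$. So the linearisation has exactly one eigenvalue with positive real part, namely the simple eigenvalue $a$.

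We now use the usual construction of the unstable curve, with $x$ as a parameter. Fix $\bar x$. For $x$ near $\bar x$, write the Hamiltonian equation in coordinates as $\zeta'=V(x,\zeta)$, where $\zeta=\lambda-\alpha_x$ and $V(x,0)=0$. Let $\rho$ be a left eigenvector of $\partial_\zeta V(\bar x,0)$ for $a(\bar x)$, and fix $0<\beta<\min\{\varepsilon,a(\bar x)\}$. Let $\mathcal B^j$ be the Banach space of $C^j$ functions on $(-\infty,0]$ with finite norm
$$\sup_{s\le0} e^{-\beta s}\sum_{i\le j}|\zeta^{(i)}(s)|.$$
The map
$$(x,\zeta)\longmapsto\big(\zeta'-V(x,\zeta),\ \rho(\zeta(0))\big)\in\mathcal B^0\times\mathbb R$$
is smooth near $(\bar x,0)\in M\times\mathcal B^1$. Its $\zeta$-derivative there is invertible, by variation of constants: integrate the unstable component from $0$ and the other components from $-\infty$.

By the implicit function theorem, the solutions that are small in $\mathcal B^1$ form a smooth family $\zeta_{x,r}$, where $r=\rho(\zeta(0))$ and $\zeta_{x,0}=0$. Define the local deformation
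$$\Phi(x,r)=\operatorname{pr}\big(\alpha_x+\zeta_{x,r}(0)\big).$$

The translates $\lambda(s+\cdot)-\alpha_x$ tend to zero in $\mathcal B^1$ as $s\to-\infty$. Hence $\operatorname{pr}\lambda(s)=\Phi(x,r(s))$, where $r(s)$ is continuous, nonzero, and tends to zero. So (i) holds for $\Phi(x,r)$ or for $\Phi(x,-r)$. Countably many such neighbourhoods cover $M$, and we include both signs of $\alpha$ and of $r$.

### Case 2: an initial arc follows an eigenline

In the remaining cases, $h\neq0$ on some interval $[0,t_1]$, and the trajectory is smooth there. Suppose $D$ is contact and $\dot\gamma(t)$ is an eigenvector of $\Omega$ for every $t\in(0,t_1)$. Then an initial arc of $\gamma$ is a reparametrised integral curve of $N_+$ or $N_-$. So (i) holds for one of countably many local flows.

### Case 3: all other maximisers

Choose $t_0\in(0,t_1)$ such that $\dot\gamma(t_0)$ is not an eigenvector of $\Omega$. If $D=TM$, choose any $t_0\in(0,t_1)$. Put $x_0=\gamma(0)$ and $y_0=\gamma(t_0)$, and normalise $\|\lambda(0)\|=1$.

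We show that $(x_0,y_0)$ has a neighbourhood $K\times L$ with $(K,L)$ good. Countably many such neighbourhoods cover all pairs $(x_0,y_0)$ that arise in this way. This gives (ii), with $y'=y_0$.

**Step 1: uniqueness of the lift.** Let $\xi$ be a lift on a nondegenerate subinterval of $[0,t_1]$ containing $t_0$, and suppose $\xi|_D=b(t)\lambda|_D$. We claim that $\xi$ is a constant multiple of $\lambda$.

Subtracting a multiple of $\lambda$, assume $b(t_0)=0$. If $D=TM$, then $\xi(t_0)=0$. Otherwise $\xi(t_0)=c\alpha$ for some $c$, and (2.1) and (2.3) give
$$c\,\Omega\dot\gamma=\dot b\,|h(\lambda)|\,\dot\gamma\quad\text{at }t_0.$$
The choice of $t_0$ forces $c=0$. In both cases $\xi\equiv0$, which proves the claim.

By (2.2), any multiplier of the trajectory on such an interval has $\kappa=0$ and satisfies $\xi|_D=b(t)\lambda|_D$ with $b\ge0$. It is therefore a positive multiple of $\lambda$.

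**Step 2: uniqueness of the trajectory from $x_0$ to $y_0$.** Take any such trajectory and concatenate it with $(\gamma,u)|_{[t_0,t_1]}$. The result is a maximiser, because $\tau(x_0,\gamma(t_1))=0$. By Step 1, its multiplier can be scaled to equal $\lambda$ on the last arc.

The field $\vec{\mathcal H}_0$ is smooth on $\{h\ne0\}$. By (2.3), the two trajectories therefore coincide backwards from $y_0$ for as long as both are defined. Both start at $x_0$, and there are no closed causal curves, so they are equal.

**Step 3: a semiconvex defining function for $\le$.** Fix a small $s_0>0$. For $(x,y)$ near $(x_0,y_0)$, put
$$f(x,y)=\max\{s\in[-s_0,s_0]:x\le G_{-s}y\}.$$
The construction below shows that this set is nonempty.

Consider variations of $(\gamma,u)|_{[0,t_0]}$ with $\delta x=0$ that preserve $|u|=1$. Suppose a covector annihilates all the resulting vectors $\delta y$. By (2.4), its lift $\xi$ satisfies $h(\xi)\in\mathbb Ru$ and, since $\dot u\perp u$, also $\xi(\dot\gamma)\equiv0$. Thus $\xi|_D\in\mathbb R\lambda|_D$, and Step 1 gives $\xi\in\mathbb R\lambda$. Conversely, $\lambda(t_0)$ annihilates every $\delta y$. So the vectors $\delta y$ span $\ker\lambda(t_0)$, which is transverse to $X_0$.

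Choose $n-1$ variations giving a basis of this hyperplane. For $e\in\mathcal E_0$ near $e_0=(\lambda(0),t_0)$, perturb $(T,u_e)$ by these variations with coefficients $w\in\mathbb R^{n-1}$, as in Proposition 3, and normalise the perturbed control to unit length. By the implicit function theorem, the condition that the resulting trajectory from $x$ ends at $G_{-s}y$ determines $(w,s)$ smoothly. Write $s=\ell(e,x,y)$. Then $\ell(e,x,y)\le f(x,y)$ and, for small $s$,
$$\ell(e,x_e,G_sy_e)=s,\qquad d_x\ell(e,x_e,G_sy_e)=\frac{\lambda_e(0)}{|h(\lambda_e(T))|}.\tag{3.2}$$
The second identity is (2.4) for the lift $\lambda_e$, with $\delta y=-X_0\,\delta s$; the right side of (2.4) vanishes.

The function $f$ is upper semicontinuous because $\le$ is closed. Also $f(x_0,y_0)=0$, because $\tau(x_0,y_0)=0$. Together with $f\ge\ell(e_0,\cdot,\cdot)$, this shows that $f(x,y)\to0$ as $(x,y)\to(x_0,y_0)$.

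Since $I$ is open, maximality of $f$ implies that $(x,G_{-f(x,y)}y)$ is a null pair for $(x,y)$ near $(x_0,y_0)$. By Lemma 1 and Steps 1–2, its maximisers and normalised multipliers converge to $(\gamma,\lambda)|_{[0,t_0]}$ as $(x,y)\to(x_0,y_0)$. They therefore come from elements $e\in\mathcal E_0$ tending to $e_0$. By (3.2), $\ell(e,\cdot,\cdot)$ touches $f$ from below at $(x,y)$.

Consequently $f$ is continuous and semiconvex near $(x_0,y_0)$, and $d_xf$ is given by (3.2) wherever it exists.

We can therefore choose a coordinate ball $U\ni x_0$, an open set $V\ni y_0$, and a closed ball $W\subset(\mathbb R^n)^*$ with $h\ne0$ on $\overline U\times W$, such that for every $y\in V$ the function $f_y=f(\cdot,y)$ on $U$ satisfies
$$\nabla^2f_y\ge-C,\qquad df_y\in W\ \text{ and }\ \mathcal H_0(x,df_y)=0\ \text{ a.e.},\qquad \{f_y\ge0\}=U\cap J^-(y).\tag{3.3}$$
The constant $C$ does not depend on $y$.

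**Step 4: the estimate for one target.** Let $|\cdot|$ denote Lebesgue measure in the chart. Fix a ball $U'\Subset U$ about $x_0$ and a compact neighbourhood $K\subset U'$ of $x_0$. For $y\in V$, let $f^\epsilon$ be a mollification of $f_y$. On $U'$ we have $df^\epsilon\in W$ and $\nabla^2f^\epsilon\ge-C$.

The smooth field
$$Z^\epsilon(x)=\partial_\xi\mathcal H_0(x,df^\epsilon(x))$$
has the form $X_{u(x)}$ with $|u(x)|=1$. Since $\mathcal H_0$ is convex and positively homogeneous in the covector $\xi$,
$$\operatorname{div}Z^\epsilon=\operatorname{tr}(\partial_x\partial_\xi\mathcal H_0)+\operatorname{tr}(\partial^2_\xi\mathcal H_0\,\nabla^2f^\epsilon)\ge-C',\qquad df^\epsilon(Z^\epsilon)=\mathcal H_0(x,df^\epsilon).$$
Here $C'$ is independent of $y$ and $\epsilon$.

Choose $t_*$ so that $e^{-C't_*}\ge\frac12$ and all trajectories from $K$ of duration at most $t_*$ stay in $U'$. For $t<t_*$, the flow $\Psi^\epsilon_t$ of $Z^\epsilon$ has Jacobian at least $\frac12$ on $K$. For compact $E\subset K\cap J^-(y)$, it follows that
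$$\int_E|f^\epsilon\circ\Psi^\epsilon_t-f^\epsilon|\,dx\le2t\int_{U'}|\mathcal H_0(x,df^\epsilon)|\,dx.$$
The right side tends to zero with $\epsilon$, by (3.3) and dominated convergence.

Fix $\delta>0$. The set of $x\in E$ with $f_y(\Psi_t^\epsilon x)\ge-\delta$ then has measure tending to $|E|$. Its image under $\Psi^\epsilon_t$ lies in $R_t(E)\cap\{f_y\ge-\delta\}$. Letting $\epsilon\to0$ and then $\delta\to0$ gives
$$|E|\le2\,|R_t(E)\cap J^-(y)|.\tag{3.4}$$

**Step 5: arbitrary sets of targets.** Let $L\subset V$ be a compact neighbourhood of $y_0$. Let $B\subset L$ and $E\subset K\cap J^-(B)$ be compact.

For small $s>0$, we have $(y,G_sy)\in I$ for all $y\in B$. Since $I$ is open and $B$ is compact, there are $y_1,\dots,y_N\in G_s(B)\subset V$ with $J^-(B)\subset\bigcup_jJ^-(y_j)$. Put
$$P_j=J^-(y_j)\setminus\bigcup_{i<j}J^-(y_i).$$
A causal curve starting outside $J^-(y_i)$ never enters it. Hence, for every compact $E'\subset E\cap P_j$,
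$$R_t(E')\cap J^-(y_j)\subset R_t(E)\cap P_j.$$
By (3.4) and inner regularity, $|E\cap P_j|\le2|R_t(E)\cap P_j|$. The sets $P_j$ are disjoint, so summing gives
$$|E|\le2\,|R_t(E)\cap J^-(G_sB)|.$$
As $s\downarrow0$, the sets $J^-(G_sB)$ decrease to $J^-(B)$. Since $m$ is comparable to Lebesgue measure on $U'$, this proves (3.1). ∎

## 4. The timelike part of an optimal plan

In this section we assume only (N). Let $(\mu,\nu)$ be $p$-admissible, with $\mu$ absolutely continuous. Plans may have any finite mass, and subscripts denote marginals.

The cost $c_p$ is upper semicontinuous. By (A1), $\int(c_p-N)^+d\pi\to0$ as $N\to\infty$, uniformly over all couplings. Hence the total cost is upper semicontinuous on the weakly compact set of couplings. The optimal plans therefore form a nonempty compact convex set, and their cost is finite.

We use three tools.

**Restriction.** Let $\pi$ be optimal with finite cost, and let $0\le\pi'\le\pi$. Then $\pi'$ is optimal between its own marginals. Another coupling $\sigma$ of these marginals is optimal if and only if $\pi-\pi'+\sigma$ is optimal.

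**Exchange.** Let $\pi^\pm\ge0$ satisfy $\pi^++\pi^-\le\pi$. Let $\eta$ be a measure on triples $(x,z,y)$ such that $\eta_{xy}\le\pi^+$ and $\eta_z$ is dominated by the first marginal of $\pi^-$. Add a fourth variable $y^*$, distributed according to the conditional law of $\pi^-$ given that its first coordinate is $z$. Call the resulting measure $\hat\eta$. Then
$$\hat\pi=\pi-\hat\eta_{xy}-\hat\eta_{zy^*}+\hat\eta_{xy^*}+\hat\eta_{zy}\tag{4.1}$$
is a nonnegative plan with the same marginals as $\pi$.

**Local potentials.** Let $\pi$ be optimal, and let $K\times L\subset I$ be a compact rectangle of positive $\pi$-measure. The cost is continuous on $K\times L$, and $\pi|_{K\times L}$ is optimal. By Kantorovich duality [V, Thm. 5.10], there is a continuous $\psi$ on $L$ such that the maximum in
$$\phi(x)=\max_{y'\in L}\big(c_p(x,y')-\psi(y')\big)$$
is attained at $y$, for $\pi$-a.e. $(x,y)\in K\times L$.

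By Proposition 3, $c_p$ is locally semiconvex on $I$. So $\phi$ is locally semiconvex near $K$, and hence differentiable $\mu$-a.e. there. The function $\phi+\psi(y)$ touches $c_p(\cdot,y)$ from above at $x$. Proposition 3 therefore gives, for $\pi$-a.e. $(x,y)\in K\times L$,
$$d\phi(x)=\tau(x,y)^{p-1}\xi,\qquad|\xi|_*=1,\qquad y=\exp_x(\tau(x,y)\xi),\tag{4.2}$$
where $s\mapsto\exp_x(s\xi)$ is maximising from $x$ to $y$.

Fix a countable family $\mathcal K$ of compact sets that is closed under finite unions and contains arbitrarily small neighbourhoods of every point.

*Proof of Theorem B and of Theorem A(b),(c).* The geometric assertions are Lemma 2 and Proposition 3. Let $p<1$ and let $\pi$ be optimal.

By (4.2), $\pi|_{K\times L}$ is concentrated on the graph of the map (1.2). Discard the exceptional null sets for all rectangles $K\times L\subset I$ with $K,L\in\mathcal K$. Any two points $(x,y),(x,y')\in I$ lie in a common such rectangle. Thus $\pi|_I$ is concentrated on the graph of a Borel map $F_0$, given piecewise by (1.2). For compact supports satisfying (1.1), one can use the single rectangle $\operatorname{supp}\mu\times\operatorname{supp}\nu$.

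We claim that the first marginals of $\pi|_I$ and $\pi^-=\pi|_{I^c}$ are mutually singular. If $p\le0$, then $\pi^-=0$ because the cost is finite.

Let $0<p<1$ and suppose the claim fails. Then there are a compact rectangle $K\times L\subset I$, a compact set $A\subset K$ with $m(A)>0$, and $\varepsilon>0$, such that the first marginals of $\pi^+=\pi|_{K\times L}$ and $\pi^-$ both dominate $\varepsilon m|_A$.

For small $s>0$, the set $A_s=A\cap G_{-s}(A)$ has positive measure. Define $\eta$ by distributing $x$ according to a small multiple of $m|_{A_s}$, setting $z=G_sx$, and distributing $y$ according to $\pi^+$ given $x$. In the exchange (4.1), we have $\tau(z,y^*)=0$ and $\tau(x,y^*)\ge s$. Since $c_p$ is Lipschitz on $K\times L$,
$$c_p(x,y^*)+c_p(z,y)-c_p(x,y)-c_p(z,y^*)\ge \frac{s^p}p-Cs.$$
This is positive for small $s$, contradicting optimality. The claim follows.

Therefore $\pi|_I=\pi|_{S\times M}=(\mathrm{id},F_0)_\#(\mu|_S)$ for some Borel set $S$. Applying this conclusion to the average of two optimal plans shows that $S$ and $F_0$ do not depend on $\pi$, up to $\mu$-null sets. This proves (b). If one optimal plan is concentrated on $I$, then $\mu(S)=1$, which proves (c). ∎

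## 5. Existence of optimal maps

Now $D$ is again contact or equal to $TM$. For a $c_1$-optimal plan $\pi$ of finite cost, let $\mathcal O(\pi)$ be the set of $c_1$-optimal plans with the same marginals.

### Intermediate points with bounded density

**Lemma 5.** *Let $A$ be a compact subset of a chart, and let $\xi:A\to\mathbb R^N$ be Lipschitz. Let $\Phi(x,\xi,t)$ be smooth near $\operatorname{graph}(\xi)\times\{0\}$, with $\Phi(x,\xi,0)=x$. Then $z_t(x)=\Phi(x,\xi(x),t)$ satisfies $(z_t)_\#(m|_A)\le Cm$ for all small $t$, with $C$ independent of $t$.*

*Proof.* The map $z_t-\mathrm{id}$ has Lipschitz constant $O(t)$. For small $t$, the map $z_t$ is therefore injective with a $2$-Lipschitz inverse. ∎

**Lemma 6.** *Let $(K,L)$ be good, with constant $C$. Let $\sigma$ be a causal plan on $K\times L$, with marginals $\mu'\le m$ and $\nu'$. For every small $t>0$, there is a measure $\eta$ on*
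$$Q=\{(x,z,y):x\in K,\ z\in R_t(x),\ y\in L,\ z\le y\}$$
*with $\eta_x=\mu'$, $\eta_y=\nu'$ and $\eta_z\le Cm$.*

*Proof.* The sets $Q$ and $Z=R_t(K)$ are compact. Consider all triples $(\eta_x,\eta_z+\rho,\eta_y)$, where $\eta$ and $\rho$ are nonnegative finite measures on $Q$ and $Z$. They form a convex cone. It is weak-* closed, because the middle component controls the masses of $\eta$ and $\rho$.

Suppose the cone does not contain $(\mu',Cm|_Z,\nu')$. By Hahn–Banach, there are continuous functions $a,w,b$ on $K,Z,L$ such that
$$w\ge0,\qquad a(x)-b(y)\le w(z)\ \text{ on }Q,\qquad \int a\,d\mu'-\int b\,d\nu'>C\int_Zw\,dm.\tag{5.1}$$
For $s\in\mathbb R$, define the compact sets
$$B_s=\{b\le s\},\qquad E_s=\{a\ge s\}\cap J^-(B_s),\qquad Z_s=R_t(E_s)\cap J^-(B_s).$$
The set $\{(s,z):z\in Z_s\}$ is also compact.

If $z\in Z_s\cap Z_{s'}$ with $s<s'$, there is $(x,z,y)\in Q$ with $a(x)\ge s'$ and $b(y)\le s$. Hence $s'-s\le w(z)$. So $\{s:z\in Z_s\}$ has measure at most $w(z)$. Using that $\sigma$ is causal, then (3.1), then Fubini, we obtain
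$$\begin{aligned}\int a\,d\mu'-\int b\,d\nu'&\le\int_{\mathbb R}\sigma\{b(y)\le s\le a(x)\}\,ds\le\int_{\mathbb R}m(E_s)\,ds\\&\le C\int_{\mathbb R}m(Z_s)\,ds\le C\int_Zw\,dm.\end{aligned}$$
This contradicts (5.1). ∎

**Lemma 7 (return to the source).** *Let $\pi\ne0$ be a $c_1$-optimal plan of finite cost with no mass on the diagonal. Suppose its first marginal is absolutely continuous and concentrated on a Borel set $A$. Then there are $\tilde\pi\in\mathcal O(\pi)$ and a nonzero measure $\eta$ on triples such that $\eta_{xy}\le\tilde\pi$, $\eta_z\le m|_A$, and $\eta$-a.e.*
$$x<z\le y,\qquad\tau(x,z)+\tau(z,y)=\tau(x,y).\tag{5.2}$$

*Proof.* By restriction, we may replace $\pi$ by any nonzero smaller plan, and we do so repeatedly. In particular, assume that $A$ is compact and that the first marginal is at most $m$.

It suffices to construct measures $\eta^t$, for a sequence $t\to0$, that satisfy (5.2) and
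$$\eta^t_{xy}\in\mathcal O(\pi),\qquad\eta^t_z\le Cm,\qquad\operatorname{dist}(x,z)\le Ct\quad\eta^t\text{-a.e.},\tag{5.3}$$
with $C\ge1$ independent of $t$. Here the distance is Riemannian. Indeed, these measures have a fixed positive mass, while
$$\eta^t\{z\notin A\}\le C\,m\{0<\operatorname{dist}(\cdot,A)\le Ct\}\longrightarrow0.$$
For small $t$, we can then take $\tilde\pi=\eta^t_{xy}$ and $\eta=C^{-1}\eta^t|_{\{z\in A\}}$.

*Suppose first that $\pi(I)>0$.* Restrict to a compact rectangle in $I$, and take the potential $\phi$ of (4.2), with $p=1$. The gradient of a semiconvex function has locally bounded variation. It therefore agrees locally with a Lipschitz map outside a set of arbitrarily small measure [EG, §§6.3, 6.6]. Restrict further, so that $d\phi$ is Lipschitz on a compact subset of a chart that carries the first marginal.

Put $z_t(x)=\exp_x(t\,d\phi(x))$, and let $\eta^t$ be the law of $(x,z_t(x),y)$ under $\pi$. For small $t$, (4.2) gives (5.2), and Lemma 5 gives (5.3).

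*Suppose now that $\pi(I)=0$.* Then $\pi$ is concentrated on null pairs, and the optimal value is zero. Every causal coupling of its marginals is therefore optimal and concentrated on $\{\tau=0\}$. This remains true after restriction. For such couplings, the equality in (5.2) follows from the reverse triangle inequality. By Proposition 4, one of the following two cases occurs.

(i) For some $j$ and $i_0$, the Borel set
$$\{(x,y):x\in U_j,\ x<\Phi_j(x,1/i)\le y\text{ for all }i\ge i_0\}$$
has positive measure. Restrict to it, with $x$ in a compact subset of a chart in $U_j$. For $t=1/i$, let $\eta^t$ be the law of $(x,\Phi_j(x,t),y)$. Lemma 5 gives (5.3).

(ii) For some $j$, the closed set
$$\{(x,y):x\in K_j,\ x\le y'\le y\text{ for some }y'\in L_j\}$$
has positive measure. Restrict to it. The possible points $y'$ form a closed relation with compact sections, so there is a Borel selection $y'(x,y)$.

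Apply Lemma 6 to the law of $(x,y')$. Glue the resulting measure on triples $(x,z,y')$ to the law of $(y',y)$ along their common marginal, and then forget $y'$. This gives a measure $\eta^t$ with $z\in R_t(x)$, $z\le y$ and $\eta^t_z\le Cm$. Its $(x,y)$-marginal is a causal coupling of the marginals of $\pi$, so it lies in $\mathcal O(\pi)$. Thus (5.2) and (5.3) hold. ∎

### From the return property to maps

Call a $c_1$-optimal plan $\pi$ of finite cost *tame* if $\mathcal O(\pi)$ is weakly compact. By restriction, every plan dominated by a tame plan is tame.

We need two further observations. First, for bounded Borel functions $a$ and $b$, the functional
$$\sigma\longmapsto\int a(x)b(y)\,d\sigma\tag{5.4}$$
is weakly continuous on the set of plans with given marginals. To see this, approximate $a$ and $b$ in $L^1$ of the respective marginals by uniformly bounded continuous functions.

Second, enumerate $\mathcal K=\{C_1,C_2,\dots\}$ and put
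$$\theta=\sum_j2^{-j}\mathbf 1_{J^+(C_j)}.$$
This bounded Borel function satisfies $\theta(x)<\theta(z)$ whenever $x<z$. Indeed, each summand is nondecreasing for $\le$, and some $C_j$ contains $z$ and misses the closed set $J^-(x)$.

**Lemma 8 (splitting).** *Let $\pi_0$ be tame with absolutely continuous first marginal, and let $B\subset M$ be Borel. Then there are $\pi\in\mathcal O(\pi_0)$ and a Borel set $E$ such that $\mathbf 1_B(y)=\mathbf 1_E(x)$ for $\pi$-a.e. $(x,y)$.*

*Proof.* By compactness and (5.4), we can choose $\pi\in\mathcal O(\pi_0)$ maximising
$$\mathcal G(\pi)=\int_{(B\times B^c)\cup(B^c\times B)}\theta(x)\,d\pi(x,y).$$
It suffices to show that the first marginals of $\pi|_{M\times B}$ and $\pi|_{M\times B^c}$ are mutually singular.

Suppose they are not. Then both dominate $\varepsilon m|_A$, for some $0<\varepsilon\le1$ and some Borel set $A$ with $m(A)>0$. Shrinking $A$ and using the symmetry between $B$ and $B^c$, assume $A\subset B$. Put
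$$\pi^+=\pi|_{A\times B^c},\qquad\pi^-=\pi|_{A\times B}.$$

The plan $\pi^+$ has no mass on the diagonal, so Lemma 7 provides $\tilde\pi\in\mathcal O(\pi^+)$ and a measure $\eta$. Since $\tilde\pi$ has the marginals of $\pi^+$, it is also concentrated on $A\times B^c$. Replacing $\pi^+$ by $\tilde\pi$ therefore changes neither the cost nor $\mathcal G$. So we may assume $\eta_{xy}\le\pi^+$.

Perform the exchange (4.1) with $\varepsilon\eta$. Since $x\le z\le y^*$ and $z\le y$, the new plan $\hat\pi$ is causal. By (5.2),
$$\tau(x,y^*)+\tau(z,y)\ge\tau(x,z)+\tau(z,y^*)+\tau(z,y)=\tau(x,y)+\tau(z,y^*).$$
Hence $\hat\pi\in\mathcal O(\pi_0)$. On the other hand, $x,z,y^*\in B$ and $y\in B^c$ almost everywhere, so
$$\mathcal G(\hat\pi)-\mathcal G(\pi)=\varepsilon\int\big(\theta(z)-\theta(x)\big)\,d\eta>0.$$
This contradicts the choice of $\pi$. ∎

**Proposition 9.** *If $\pi_0$ is tame with absolutely continuous first marginal, then $\mathcal O(\pi_0)$ contains a plan induced by a map. If both marginals are absolutely continuous, the map can be chosen invertible.*

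*Proof.* We construct Borel sets $E_j,B_j$ such that each set
$$\mathcal O_j=\{\sigma\in\mathcal O(\pi_0):\ \mathbf 1_{E_i}(x)=\mathbf 1_{B_i}(y)\ \ \sigma\text{-a.e., for all }1\le i\le j\}$$
is nonempty. These sets decrease, and they are compact by (5.4).

Suppose $\sigma\in\mathcal O_j$, and prescribe any Borel set $B_{j+1}$. The plan $\sigma$ is the sum of its restrictions to finitely many rectangles $E^\iota\times B^\iota$, $\iota\in\{0,1\}^j$. Here $E^\iota$ and $B^\iota$ are the corresponding cells of the partitions generated by $E_1,\dots,E_j$ and by $B_1,\dots,B_j$.

Each restriction is tame. Apply Lemma 8 to it, with $B=B_{j+1}$. The new plan has the same marginals, so it is concentrated on the same rectangle, and its set $E$ may be taken inside $E^\iota$. Let $E_{j+1}$ be the union of these sets. Since the cells $E^\iota$ are disjoint, the sum of the new plans belongs to $\mathcal O_{j+1}$.

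Let $(V_i)_{i\ge1}$ be a countable base of $M$, and prescribe $B_{2i}=V_i$. By compactness, there is $\sigma\in\bigcap_j\mathcal O_j$. For $\sigma$-a.e. $(x,y)$, the sequence $(\mathbf 1_{V_i}(y))_i$ equals $(\mathbf 1_{E_{2i}}(x))_i$. The map $y\mapsto(\mathbf 1_{V_i}(y))_i$ is a Borel injection, so it has a Borel left inverse. Hence $y=F(x)$ $\sigma$-a.e., for a Borel map $F$.

Suppose the second marginal is also absolutely continuous. Replacing $X_0$ by $-X_0$ preserves our hypotheses and exchanges the roles of $x$ and $y$. At the odd steps we may therefore prescribe $E_{2i-1}=V_i$ and construct $B_{2i-1}$. Then also $x=F'(y)$ $\sigma$-a.e., for a Borel map $F'$, and $F$ and $F'$ are inverse to each other almost everywhere. ∎

*Proof of Theorem A(a).* If $p=1$, optimal plans exist and are tame, by Section 4. Proposition 9 applies directly.

Let $p<1$ and let $\pi$ be optimal. By (b),
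$$\pi=(\mathrm{id},F_0)_\#(\mu|_S)+\pi_0,$$
where $\pi_0=\pi|_{I^c}$ has first marginal $\mu|_{S^c}$. If $p\le0$, then $\pi_0=0$.

If $0<p<1$, then $\pi_0$ is $c_p$-optimal with cost zero. Every causal coupling of its marginals is therefore concentrated on $\{\tau=0\}$, and is optimal for both $c_p$ and $c_1$. These couplings form a compact set, because $\le$ is closed. Thus $\pi_0$ is tame. By Proposition 9, we can replace it by a plan induced by a map on $S^c$. Together with $F_0$, this gives an optimal map.

If $\nu$ is absolutely continuous, apply (b) with time reversed. It shows that $\pi|_I$ is also a graph over its second marginal, and that the second marginals of $\pi|_I$ and $\pi_0$ are mutually singular. Choosing the replacement of $\pi_0$ invertible then makes the whole map invertible. ∎

## 6. The limits of uniqueness

Consider $\mathbb H^1$ with coordinates $(q_1,q_2,q_3)$ and orthonormal frame
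$$X_0=\partial_1-\tfrac{q_2}2\partial_3,\qquad X_1=\partial_2+\tfrac{q_1}2\partial_3.$$
Let $\mu$ be absolutely continuous with compact support. For a left-invariant field $Y$ with flow $e^{tY}$, put
$$\pi_Y=\tfrac12(\mathrm{id},e^{Y})_\#\mu+\tfrac12(\mathrm{id},e^{2Y})_\#\mu,$$
and let $\nu$ be its second marginal. Then $\nu$ is absolutely continuous with compact support. For $Y\ne0$, the plan $\pi_Y$ is not induced by a map. Whenever it is optimal, Theorem A(a) shows that the optimal plan is not unique.

**Null transport, $0<p\le1$.** Take $Y=X_0+X_1$. The function $q_1-q_2$ is nondecreasing along causal curves, and it increases strictly along curves of positive length. It has the same mean under $\mu$ and $\nu$. Every causal coupling is therefore concentrated on $\{\tau=0\}$, and $\pi_Y$ is optimal. So the hypothesis in (c) cannot be dropped.

**Timelike transport, $p=1$.** Take $Y=RX_0$ with $R>0$. For $q\le q'$ we have $\tau(q,q')\le q_1'-q_1$, with equality $\pi_Y$-a.e. Hence $\pi_Y$ is optimal and concentrated on $I$. So (b) and (c) do not extend to $p=1$.

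## References

[AS] A. Agrachev, Yu. Sachkov, *Control Theory from the Geometric Viewpoint*, Springer, 2004.

[Ak] A. Akdemir, *Monge's transport problem in synthetic Lorentzian spacetimes*, arXiv:2609.17592.

[AP] L. Ambrosio, A. Pratelli, *Existence and stability results in the $L^1$ theory of optimal transportation*, in Lecture Notes in Math. 1813, Springer, 2003.

[AM] R. Assouline, D. Manini, *$L^1$ localization for extended-real-valued Lagrangians and the electromagnetic Monge problem*, arXiv:2611.37769.

[BR] Z. Badreddine, L. Rifford, *Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups*, Ann. Inst. Fourier 70 (2020).

[BC] S. Bianchini, F. Cavalletti, *The Monge problem for distance cost in geodesic spaces*, Comm. Math. Phys. 318 (2013).

[BKW] S. Borza, W. Klingenberg, P. Wood, *Optimal transport on the sub-Lorentzian Heisenberg group*, arXiv:2504.03062.

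[BRZ] S. Borza, C. Rigoni, O. Zoghlami, *Hausdorff dimension and failure of synthetic curvature bounds in the sub-Lorentzian Heisenberg group*, arXiv:2509.06563.

[CR] P. Cannarsa, L. Rifford, *Semiconcavity results for optimal control problems admitting no singular minimizing controls*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).

[CH] F. Cavalletti, M. Huesmann, *Existence and uniqueness of optimal transport maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).

[CM] F. Cavalletti, A. Mondino, *Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications*, Camb. J. Math. 12 (2024).

[CD] T. Champion, L. De Pascale, *The Monge problem in $\mathbb R^d$*, Duke Math. J. 157 (2011).

[EG] L. C. Evans, R. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[FR] A. Figalli, L. Rifford, *Mass transportation on sub-Riemannian manifolds*, Geom. Funct. Anal. 20 (2010).

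[KS] M. Kell, S. Suhr, *On the existence of dual solutions for Lorentzian cost functions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020).

[Mc] R. J. McCann, *Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity*, Camb. J. Math. 8 (2020).

[Me] A. Metsch, *Semiconvexity of (weak) Kantorovich potentials in the Lorentzian optimal transport problem*, arXiv:2511.05227.

[SS] Yu. Sachkov, E. Sachkova, *Sub-Lorentzian distance and spheres on the Heisenberg group*, J. Dyn. Control Syst. 29 (2023).

[St] V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965).

[Su] S. Suhr, *Theory of optimal transport for Lorentzian cost functions*, Münster J. Math. 11 (2018).

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
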